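\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\newcommand{\tg}{\tilde\gamma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Sharp Congruences for Hyperkloosterman Sums]{Sharp Congruences for Hyperkloosterman Sums and Kloosterman Sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adolphson and Sperber showed in every characteristic that the Frobenius eigenvalues $\omega_0,\dots,\omega_n$ of a hyperkloosterman sum satisfy $\omega_i/q^i\equiv 1$ modulo a uniformizer $\pi$ of $\Q_p(\zeta_p)$. We raise the modulus to $\pi^{n+1}$, which is best possible, and compute the next term. The method rests on an integrality property of the Riccati equation attached to the Bessel connection, and it applies to every simple group. It shows that the Kloosterman sheaves of Heinloth, Ng\^o and Yun are ordinary at every point, as Xu and Zhu expected, and it gives the exact modulus for every group and every $p$.
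\end{abstract}
\maketitle

\section{Hyperkloosterman Sums}

Fix a prime $p$ and a non-trivial additive character $\Theta$ of $\F_p$ with values in $\Omega=\Q_p(\zeta_p)$. Let $\pi\in\Omega$ satisfy $\pi^{p-1}=-p$ and $\Theta(1)\equiv1+\pi\pmod{\pi^2}$. For $q=p^a$, $n\geq1$ and $\bar\lambda\in\F_q^*$, put
\[ \Kl_{n+1}(\bar\lambda)=\sum_{y\in(\F_q^*)^n}\Theta\Big(\Tr\Big(y_1+\cdots+y_n+\frac{\bar\lambda}{y_1\cdots y_n}\Big)\Big). \]
We write $\hat\lambda$ for the Teichm\"uller lift of $\bar\lambda$, and $\Tr$ for the trace from $\F_q$ to $\F_p$ or from $\Z_q$ to $\Z_p$.

Attached to this sum are $n+1$ eigenvalues of Frobenius $\omega_0,\dots,\omega_n$. They are pure of weight $n$, their sum is $(-1)^n\Kl_{n+1}(\bar\lambda)$, and their product is $q^{n(n+1)/2}$ \cite[\S7]{De}. Extending work of Dwork \cite{D} and Sperber \cite{S1,S2}, Adolphson and Sperber \cite[Theorem 1.7]{AS} proved for all $p$ that they lie in $\Z_p[\zeta_p]$ and can be numbered so that $\omega_i/q^i\equiv1\pmod\pi$. (Their uniformizer $\gamma$ is congruent to $\pi$ modulo $\pi^2$.) For $p>n+1$, Adolphson, Sperber and Zhang \cite{ASZ} have expressed the units $\omega_i/q^i$ as values of $p$-adic analytic functions. Our first result gives the optimal modulus.

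\begin{theorem}\label{T:Kl}
For every $p$, $q$, $n$ and $\bar\lambda$, and for $0\leq i\leq n$,
\[ \frac{\omega_i}{q^i}\equiv1+(-1)^i\binom ni\Tr(\bar\lambda)\,\pi^{n+1}\pmod{\pi^{n+2}}. \]
In particular $\omega_i/q^i\equiv1\pmod{\pi^{n+1}}$ for all $i$, and $n+1$ cannot be replaced by a larger exponent.
\end{theorem}

The case $i=0$ is a consequence of Stickelberger's theorem; the point is to treat the higher slopes. We do this for an arbitrary root system.

Let $G$ be a split connected reductive group over $\Z$ with irreducible root system and Coxeter number $h\geq2$. Fix a split maximal torus $T$, simple roots $\alpha_1,\dots,\alpha_r$, and a Chevalley basis with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. Let $X^*$, $X_*$ and $Q^\vee$ be the character, cocharacter and coroot lattices. Let $\theta$ be the highest root and $\rho^\vee$ half the sum of the positive coroots. Let $U$ be the group generated by the positive root groups and $B^-$ the opposite Borel subgroup. Put
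\[ N=\sum_{i=1}^re_{-\alpha_i},\qquad E=e_\theta,\qquad H=(\ad N)^{h-1}E\in Q^\vee. \]
For $\GL_{n+1}$ we have $h=n+1$, and we take $N=\sum E_{i+1,i}$ and $E=E_{1,h}$. If $\epsilon_j$ denotes the $j$-th diagonal entry, then
\begin{equation}\label{E:HA}
\epsilon_{h-i}(H)=(-1)^i\binom ni\qquad(0\leq i\leq n).
\end{equation}

Let $K$ be a finite extension of $\Omega$ with ring of integers $\cO$. Let $K\langle x\rangle$ and $\cO\langle x\rangle$ be the rings of power series whose coefficients tend to $0$, and let $\delta=x\,d/dx$. For $c\in K^*$, the Bessel connection of Frenkel and Gross \cite{FG} is
\[ \delta-A(x),\qquad A(x)=N+c\pi^hxE. \]
A \emph{Frobenius structure} on it is an element $\varphi\in G(K\langle x\rangle)$ such that
\begin{equation}\label{E:Frob}
(\delta\varphi)\varphi^{-1}=A(x)-p\Ad(\varphi)A(x^p).
\end{equation}
We then set $\varphi_{\bar\lambda}=\varphi(\hat\lambda)\varphi(\hat\lambda^p)\cdots\varphi(\hat\lambda^{q/p})$. At $x=0$, equation \eqref{E:Frob} reads $\Ad(\varphi(0))N=p^{-1}N$. As $N$ lies in only one Borel subalgebra, $\varphi(0)\in B^-(K)$. Its image $s\in T(K)$ satisfies $\alpha_i(s)=p$ for all $i$.

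Let $\sigma(d)$ be the sum of the $p$-adic digits of $d$, so that $\pi^d/d!$ is a unit times $\pi^{\sigma(d)}$. For $M\in\pi^2X_*\otimes\cO$, define $\exp M\in T(\cO)$ by $\chi(\exp M)=\exp\chi(M)$ for $\chi\in X^*$. Then $\exp M\equiv1\pmod{\pi^j}$ if and only if $M\equiv0\pmod{\pi^j}$. We can now state the main result.

\begin{theorem}\label{T:main}
Let $p$ be any prime and let $\varphi$ be a Frobenius structure. Then $|c|\leq1$. There are elements $M_k\in\pi^{h\sigma(k)}Q^\vee\otimes\cO$, indexed by the positive integers $k$ prime to $p$ and tending to $0$, such that for all $q$ and all $\bar\lambda\in\F_q^*$ the element $\varphi_{\bar\lambda}$ is conjugate to $s^a\tau_{\bar\lambda}$, where
\begin{equation}\label{E:tau}
\tau_{\bar\lambda}=\exp\Big(\sum_{p\nmid k}\Tr(\hat\lambda^k)M_k\Big).
\end{equation}
If $|c|<1$, all the $M_k$ vanish. If $|c|=1$, there is a unit $\kappa\in\cO$ with
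\begin{equation}\label{E:M1}
M_1\equiv\kappa\pi^hH\pmod{p^2\pi^h},
\end{equation}
except that in type $A$ with $h$ odd and $p=2$ the modulus is $p\pi^h$.
\end{theorem}

This determines the best congruence for $\tau_{\bar\lambda}$. Put
\[ e=\begin{cases}h+p-1&\text{if }H\in pX_*,\\ h&\text{otherwise.}\end{cases} \]

\begin{theorem}\label{T:sharp}
Suppose $|c|=1$. Then $\tau_{\bar\lambda}\equiv1\pmod{\pi^e}$ for all $\bar\lambda$, and $\tau_{\bar\lambda}\equiv1\pmod{\pi^{e+1}}$ if and only if $\Tr(\bar\lambda)=0$. When $G$ is adjoint, $e=h+p-1$ in exactly the following cases:
\begin{itemize}
\item types $A$ and $C$, with $h$ a power of $p$;
\item types $B$, $D$, $G_2$ and $E_7$, with $p=2$;
\item types $F_4$ and $E_6$, with $p=3$;
\item type $E_8$, with $p=2$, $3$ or $5$.
\end{itemize}
\end{theorem}

Let $\Kl_G$ be the Kloosterman $G$-local system on $\mathbb G_{m}/\F_p$ constructed by Heinloth, Ng\^o and Yun \cite{HNY}, with trivial multiplicative character. It is pure. For $\GL_{n+1}$ its Frobenius eigenvalues are the $\omega_i$, up to a constant twist. Fix an isomorphism $\overline\Q_\ell\cong\overline\Omega$. We use the following theorem of Xu and Zhu \cite[Theorem 1.2.4(i) and \S4.4]{XZ}.
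\begin{quote}
(XZ) \emph{Let $G$ be adjoint or equal to $\GL_{n+1}$, and let $p$ be any prime. For some $K$ and $c$ there is a Frobenius structure $\varphi$ such that, for all $q$ and $\bar\lambda\in\F_q^*$, the element $\varphi_{\bar\lambda}$ and the Frobenius of $\Kl_G$ at $\bar\lambda$ have the same trace in every representation of $G$.}
\end{quote}
The equation in \cite{XZ} is \eqref{E:Frob} for $\varphi^{-1}$. To pass to the form above, apply the pinned automorphism of $G$ that inverts semisimple conjugacy classes; it fixes $N$ and sends $E$ to $\pm E$. We need no information about $c$.

\begin{theorem}\label{T:HNY}
Let $G$ be adjoint. For every $p$, $q$ and $\bar\lambda\in\F_q^*$, the Frobenius of $\Kl_G$ at $\bar\lambda$ is conjugate to $\rho^\vee(q)\tau_{\bar\lambda}$, with $\tau_{\bar\lambda}$ as in Theorem~\ref{T:sharp}. In particular $\Kl_G$ is ordinary at every point: its Frobenius slopes are those of $\rho^\vee(q)$.
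\end{theorem}

Xu and Zhu proved ordinarity at every point for the classical types and $G_2$, by reduction to results of Dwork, Sperber and Wan \cite{W}. For $F_4$, $E_6$, $E_7$ and $E_8$ they proved it generically and stated the expectation that it holds everywhere \cite[Theorem 1.2.4(ii) and Remark 1.2.5]{XZ}. Theorem~\ref{T:HNY} confirms this. As far as we know, the congruences for the intermediate slopes are new already for $\GL_{n+1}$.

Sections 2 and 3 concern only the differential equation. Theorem~\ref{T:main} is proved in Section 4 and the other three theorems in Section 5.

\section{Riccati Equation}

In this section and the next, $t$ is an indeterminate and $\delta=t\,d/dt$. We put $\delta-N-tE$ in triangular form, which is the Miura form of Drinfeld and Sokolov \cite{DS}, and we bound the denominators that arise. For $h=2$ one obtains the integers studied by Carlitz \cite{C}.

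For $j\geq1$ let $\mathfrak g_j$ be the $\Z$-span of the $e_\beta$ with $\hgt\beta=j$. Let $\mathfrak n=\mathfrak g_1\oplus\cdots\oplus\mathfrak g_{h-1}$, and note that $\mathfrak g_{h-1}=\Z E$. For $\xi=\sum_{\beta>0}\xi_\beta e_\beta$ write $\xi^{(j)}$ for the component of height $j$. Fix an ordering of the positive roots and set $u=\prod_{\beta>0}\exp(\xi_\beta e_\beta)$. The $\xi_\beta$ are coordinates on $U$ over $\Z$, and we give $\xi_\beta$ the weight $\hgt\beta$.

We have $u^{-1}du=J(\xi)\,d\xi$, where $J$ is a unipotent triangular matrix over $\Z[\xi]$ with $J(0)=I$. Since $\exp(\xi_\theta E)$ is central in $U$, we also have $JE=E$ and $\Ad(u)E=E$. Define $P=\sum_{\beta>0}P_\beta e_\beta$ by
\[ \Ad(u^{-1})N=N+[N,\xi^{(1)}]+J(\xi)P(\xi). \]
Then $P_\beta\in\Z[\xi]$, and conjugation by the cocharacter $2\rho^\vee$ shows that $P_\beta$ is homogeneous of weight $\hgt\beta+1$. The linear part of $P^{(j)}$ is $[N,\xi^{(j+1)}]$.

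For $\mu$ in the Lie algebra $\mathfrak t$ of $T$ we have $\Ad(u^{-1})\mu=\mu+J(\xi)[\mu,\xi]$. So if $\xi$ depends on $t$, then
\begin{multline}\label{E:gauge}
u^{-1}(\delta-\mu-N-tE)u=\delta-\mu-N-[N,\xi^{(1)}]\\ -J(\xi)\big([\mu,\xi]+P(\xi)+tE-\delta\xi\big).
\end{multline}
For now take $\mu=0$. The last term vanishes when $\xi$ satisfies the Riccati equation
\begin{equation}\label{E:Ric}
\delta\xi=P(\xi)+tE,\qquad\xi(0)=0,
\end{equation}
and $u$ then transforms $\delta-N-tE$ into $\delta-N-\eta$, where $\eta=[N,\xi^{(1)}]$.

\begin{lemma}\label{L:int}
Equation \eqref{E:Ric} has a unique solution in power series over $\Q$. It has the form
\[ \xi_\beta=\sum_{d\geq1}z_{\beta,d}\,\frac{d^{\hgt\beta}\,t^d}{(d!)^h},\qquad z_{\beta,d}\in\Z. \]
Moreover $\eta=\delta L$, where $L=\sum_{d\geq1}b_dt^d/(d!)^h$ with $b_d\in Q^\vee$ and $b_1=H$.
\end{lemma}

\begin{proof}
Write the $\xi_\beta$ in the stated form with unknown coefficients, and put $z_d=\sum_\beta z_{\beta,d}e_\beta$. Take the coefficient of $t^d$ in the height $j$ component of \eqref{E:Ric} and multiply it by $(d!)^h/d^{j+1}$. This gives
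\begin{equation}\label{E:rec}
z_d^{(j)}=[N,z_d^{(j+1)}]+R_d^{(j)}\qquad(1\leq j\leq h-1),
\end{equation}
where $z_d^{(h)}=0$, $R_1=E$, and for $d\geq2$ the term $R_d$ comes from the nonlinear monomials of $P$. Such a monomial $\xi_{\beta_1}\cdots\xi_{\beta_k}$ in $P^{(j)}$ has $k\geq2$ and $\sum\hgt\beta_i=j+1\leq h$. It contributes
\begin{equation}\label{E:mono}
\sum_{\substack{d_1+\cdots+d_k=d\\ d_i\geq1}}\mathsf m^{\,h-1-j}\prod_{i=1}^k\Big(\frac{\mathsf m\,d_i}{d}\Big)^{\hgt\beta_i}z_{\beta_i,d_i},\qquad\mathsf m=\frac{d!}{d_1!\cdots d_k!}.
\end{equation}
Each $\mathsf m\,d_i/d$ is itself a multinomial coefficient. Hence $R_d$ is a polynomial with integer coefficients in the $z_{\beta,d'}$ with $d'<d$. By induction on $d$ and descending induction on $j$, equation \eqref{E:rec} determines the $z_{\beta,d}$ and shows that they are integers. Finally $\eta=\delta L$ with
\begin{equation}\label{E:bd}
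b_d=[N,z_d^{(1)}]=\sum_{j=1}^{h-1}(\ad N)^jR_d^{(j)}\in Q^\vee.
\end{equation}
In particular $b_1=H$.
\end{proof}

From now on $\xi$, $u$ and $\eta$ refer to this solution. Let $W=\exp L\in T(\Q[[t]])$. If $v$ is a lowest weight vector of weight $\chi$ in a representation of $G$, then $y=\chi(W)uv$ is the power series solution of $\delta y=(N+tE)y$ with $y(0)=v$.

For any $\chi\in X^*$ write $\chi(W)=\sum_{d\geq0}w_dt^d/(d!)^h$. From $\delta\chi(W)=\chi(\eta)\chi(W)$ we get
\[ w_d=\sum_{i=1}^d\binom di^{h-1}\binom{d-1}{i-1}\chi(b_i)\,w_{d-i}. \]
Therefore
\begin{equation}\label{E:wd}
w_d\in\Z,\qquad\text{and}\qquad w_d\equiv\chi(b_d)\pmod{p^{h-1}}\ \text{ if $d$ is a power of $p$.}
\end{equation}

\begin{lemma}\label{L:prop}
Let $d=p^m$ with $m\geq1$. Then $b_d\equiv z_{\theta,d}H\pmod{pQ^\vee}$. Except in type $A$ with $h$ odd and $p=2$, there is an integer $\kappa_d\equiv z_{\theta,d}\pmod p$ such that $b_d\equiv\kappa_dH\pmod{p^2Q^\vee}$.
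\end{lemma}

\begin{proof}
Every $\mathsf m$ in \eqref{E:mono} is now divisible by $p$, so $p^{h-1-j}$ divides $R_d^{(j)}$. Also $R_d^{(h-1)}=z_{\theta,d}E$. Thus \eqref{E:bd} gives
\[ b_d\equiv z_{\theta,d}H+(\ad N)^{h-2}R_d^{(h-2)}\pmod{p^2},\qquad R_d^{(h-2)}\in p\,\mathfrak g_{h-2}, \]
the last term being absent if $h=2$. This proves the first assertion. Outside type $A$ only one simple root fails to be orthogonal to $\theta$, so $\mathfrak g_{h-2}=\Z[N,E]$, and the second assertion follows.

In type $A$ with $h\geq3$ we may take $G=\GL_h$. Then $\mathfrak g_{h-2}$ has the basis $[N,E]$, $E_{1,h-1}$. So $b_d\equiv\kappa_dH+p\kappa'H'\pmod{p^2}$ with $\kappa'\in\Z$, where $H'=(\ad N)^{h-2}E_{1,h-1}$ satisfies $\epsilon_h(H')=0$ and $\epsilon_1(H')=(-1)^h$.

The standard representation and its dual give the scalar equations $\delta^hy=ty$ and $\delta^hy=(-1)^hty$. Hence
\[ \epsilon_h(W)=\sum_j\frac{t^j}{(j!)^h},\qquad\epsilon_1(W)^{-1}=\sum_j\frac{(-1)^{hj}t^j}{(j!)^h}. \]
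By \eqref{E:wd}, $\epsilon_h(b_d)\equiv1$ and $\epsilon_1(b_d)\equiv-(-1)^{hd}$ modulo $p^2$. With \eqref{E:HA}, the first congruence gives $\kappa_d\equiv1\pmod{p^2}$. The second then gives $p\kappa'\equiv0\pmod{p^2}$, unless $h$ is odd and $d$ is even.
\end{proof}

\section{Resonance}

The sharpness of our congruences, and also the bound $|c|\leq1$, depend on the following fact.

\begin{lemma}\label{L:unit}
If $d=p^m$ with $m\geq1$, then $z_{\theta,d}$ is prime to $p$.
\end{lemma}

We will identify $z_{\theta,d}$ modulo $p$ with the obstruction to solving \eqref{E:gauge} at a resonant value of $\mu$. This obstruction is computed with the B\"acklund transformations of the affine Weyl group, in the manner of Noumi and Yamada \cite{NY}. We work over $\Q_p$, and we may assume that $G$ is semisimple and simply connected.

An \emph{affine root} is a pair $\ta=(\alpha,j)$, with $\alpha$ a root and $j\in\Z$. We set
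\[ e_{\ta}=t^je_\alpha,\qquad\ta^\vee=\alpha^\vee,\qquad\ta(\mu)=j-\alpha(\mu)\quad(\mu\in\mathfrak t). \]
Thus $[\delta-\mu,e_{\ta}]=\ta(\mu)e_{\ta}$. The pairing $\langle\tb,\ta^\vee\rangle$ is that of the underlying roots. The reflection $s_{\ta}$ acts by $s_{\ta}\tb=\tb-\langle\tb,\ta^\vee\rangle\ta$ and $s_{\ta}\mu=\mu+\ta(\mu)\ta^\vee$, so that $(s_{\ta}\tb)(\mu)=\tb(s_{\ta}\mu)$.

Call $(\alpha,j)$ positive if $j>0$, or if $j=0$ and $\alpha<0$. The simple affine roots are then the $(-\alpha_i,0)$ and $(\theta,1)$, and $N+tE$ is the sum of their root vectors. Let $\hat U\subset G(\Q_p[[t]])$ be the pro-unipotent group whose Lie algebra $\hat{\mathfrak n}$ is the product of the positive affine root spaces and the spaces $t^j\mathfrak t$, $j\geq1$. We grade $\hat{\mathfrak n}$ by giving the simple root vectors degree $1$. Put $\nabla_\mu=\delta-\mu-N-tE$.

Let $\tg$ be a positive affine root. We say that $\mu$ is \emph{general for} $\tg$ if $\pm\tg$ are exactly the affine roots vanishing at $\mu$. Let $I(\tg)$ be the finite set of positive affine roots $\tb\neq\tg$ for which $s_{\tg}\tb$ is negative.

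\begin{lemma}\label{L:res}
If $\mu$ is general for $\tg$, there is a unique scalar $\res(\tg,\mu)$ such that $\nabla_\mu$ is conjugate under $\hat U$ to $\delta-\mu-\res(\tg,\mu)e_{\tg}$. It is non-zero, and
\begin{equation}\label{E:prod}
\res(\tg,\mu)^{-2}=\pm\prod_{\tb\in I(\tg)}\tb(\mu)^{\langle\tg,\tb^\vee\rangle}.
\end{equation}
\end{lemma}

\begin{proof}
Put $D=\delta-\mu$. The operator $\ad D$ is diagonal on $\hat{\mathfrak n}$, and its kernel is the line through $e_{\tg}$. So all other terms of $\nabla_\mu-D$ can be removed, one degree at a time. This proves existence.

For uniqueness, suppose $g\in\hat U$ conjugates one such normal form to another. After multiplying $g$ by an element of $\exp(\Q_pe_{\tg})$, we may assume that $\log g$ has no $e_{\tg}$-component. The term $X$ of lowest degree in $\log g$ then satisfies $[D,X]\in\Q_pe_{\tg}$, which forces $X=0$. Hence $g=1$.

We prove \eqref{E:prod} by induction on the degree of $e_{\tg}$. If $\tg$ is simple, then $\res(\tg,\mu)=1$ and $I(\tg)$ is empty. Otherwise choose a simple $\ta$ with $\langle\tg,\ta^\vee\rangle>0$. Then $\tg'=s_{\ta}\tg$ is positive and of smaller degree, and $\mu'=s_{\ta}\mu$ is general for $\tg'$.

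Put $e_\pm=e_{\pm\ta}$ and $\nu=\ta(\mu)\neq0$. The element $e_-$ commutes with the simple root vectors other than $e_+$. For a scalar $z$ we have
\[ \Ad(\exp ze_-)(D-e_+)=D-e_++z\ta^\vee+z(\nu+z)e_-. \]
Taking $z=-\nu$ gives $\Ad(\exp(-\nu e_-))\nabla_\mu=\nabla_{\mu'}$.

Let $\hat U'\subset\hat U$ be the subgroup obtained by omitting the root space of $\ta$. It is normalized by $\exp(\Q_pe_+)$ and $\exp(\Q_pe_-)$. Write $\nabla_\mu=\Ad(g)(D-\res(\tg,\mu)e_{\tg})$ with $g\in\hat U$. Comparing coefficients of $e_+$ shows that $g\in\hat U'\exp(\nu^{-1}e_+)$. Therefore
\[ \exp(-\nu e_-)\,g\in\hat U\dot w,\qquad\dot w=\exp(\nu^{-1}e_+)\exp(-\nu e_-)\exp(\nu^{-1}e_+). \]
The element $\dot w$ represents $s_{\ta}$. It conjugates $D$ to $\delta-\mu'$, and by the Chevalley relations \cite[\S3]{St} it conjugates $e_{\tg}$ to $\pm\nu^{\langle\tg,\ta^\vee\rangle}e_{\tg'}$. Hence
\begin{equation}\label{E:back}
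\res(\tg',\mu')=\pm\,\ta(\mu)^{\langle\tg,\ta^\vee\rangle}\res(\tg,\mu).
\end{equation}

On the other hand, $s_{\tg}=s_{\ta}s_{\tg'}s_{\ta}$, the root $s_{\tg}\ta$ is negative, and $s_{\tg'}\ta$ is positive. Since $s_{\ta}$ permutes the positive roots other than $\ta$, it follows that
\[ I(\tg)=\{\ta,\,-s_{\tg}\ta\}\sqcup s_{\ta}I(\tg'). \]
As $\tg(\mu)=0$, each of the first two roots contributes $\pm\ta(\mu)^{\langle\tg,\ta^\vee\rangle}$ to the product in \eqref{E:prod}. The remaining roots contribute the product for $(\tg',\mu')$. Together with \eqref{E:back}, this completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:unit}]
Take $\tg=(\theta,d)$. Choose $\mu$ general for $\tg$ and such that $\alpha(\mu)\in d\Z_p$ for every root $\alpha$. This is possible because $\theta$ is primitive in the root lattice, and only countably many hyperplanes have to be avoided. For $1\leq j<d$ we then have
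\begin{equation}\label{E:close}
j-\alpha(\mu)\in j(1+p\Z_p).
\end{equation}

We first compute the order of $\res(\tg,\mu)$. The set $I(\tg)$ consists of the $(\theta,j)$ with $1\leq j\leq2d-1$, $j\neq d$, and the $(\alpha,j)$ with $\langle\alpha,\theta^\vee\rangle=1$ and $1\leq j\leq d-1$. Roots of the first kind contribute $((d-1)!)^4$ to \eqref{E:prod}. For those of the second kind, note that
\[ \sum_{\langle\alpha,\theta^\vee\rangle=1}\langle\theta,\alpha^\vee\rangle=\langle\theta,2\rho^\vee\rangle-2=2h-4. \]
By \eqref{E:close} they contribute a unit times $((d-1)!)^{2h-4}$. So $((d-1)!)^h\res(\tg,\mu)$ is a unit.

Next we compute it in another way. By \eqref{E:close} the equation $\delta\xi=[\mu,\xi]+P(\xi)+tE$ can be solved modulo $t^d$, by a polynomial $\xi_\mu$ of degree less than $d$ without constant term. Normalize its coefficients $z_{\beta,j}(\mu)$ as in Lemma~\ref{L:int}. They satisfy \eqref{E:rec}, except that $z_{\beta,j}$ on the left is multiplied by $1-\beta(\mu)/j\in1+p\Z_p$. Hence they lie in $\Z_p$, and $z_{\beta,j}(\mu)\equiv z_{\beta,j}\pmod p$ for $j<d$.

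By \eqref{E:gauge}, $\nabla_\mu$ is conjugate under $\hat U$ to
\[ \delta-\mu-N-[N,\xi_\mu^{(1)}]-t^dY+O(t^{d+1}), \]
where $Y$ is the coefficient of $t^d$ in $P(\xi_\mu)$. No positive affine root $(\alpha,j)$ with $\alpha<0$ vanishes at $\mu$. So the terms $N$ and $[N,\xi_\mu^{(1)}]$ can be removed by an element of $\hat U\cap B^-(\Q_p[[t]])$, and this leaves the $E$-coefficient of $Y$ unchanged. The normal form is then reached by an element congruent to $1$ modulo $t^d$, which again leaves that coefficient unchanged.

Thus $\res(\tg,\mu)$ is the coefficient of $t^d$ in $P_\theta(\xi_\mu)$. Multiplied by $(d!)^h/d^h$, it is the integer polynomial that gives $z_{\theta,d}$ in \eqref{E:rec}, evaluated at the $z_{\beta,j}(\mu)$. Therefore $z_{\theta,d}\equiv((d-1)!)^h\res(\tg,\mu)\pmod p$, and the right side is a unit.
\end{proof}

\section{Action of Frobenius}

Let $\varphi$ be a Frobenius structure. Substitute $t=c\pi^hx$ in $\xi$, $u$, $\eta$, $L$ and $W$, and let a superscript $\phi$ denote the substitution $x\mapsto x^p$. We will show that $u$ extends to the closed unit disk and triangularizes $\varphi$ there. The functional equation and the iteration used below go back to Dwork \cite{D}, and an iteration of this kind also underlies \cite{ASZ}. Those arguments start from estimates for the entries of $\varphi$. Here Lemmas~\ref{L:int} and~\ref{L:sparse} take the place of such estimates.

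\begin{lemma}\label{L:tri}
The element $\psi=u^{-1}\varphi u^\phi$ lies in $B^-(K[[x]])$, and its image in $T$ is $sW/W^\phi$.
\end{lemma}

\begin{proof}
Work in a faithful representation, filtered by the weights of $2\rho^\vee$ so that $B^-$ is the stabilizer of the filtration. By \eqref{E:Frob} and \eqref{E:gauge},
\[ \delta\psi=(N+\eta)\psi-p\,\psi(N+\eta^\phi). \]
If $\psi=\sum\psi_dx^d$, this expresses $d\psi_d-N\psi_d+p\psi_dN$ in terms of $\eta$ and the earlier coefficients. For $d\geq1$, the operator applied to $\psi_d$ is $d$ plus a nilpotent operator preserving the space of filtered endomorphisms. Since $\psi_0=\varphi(0)\in B^-(K)$, induction shows that every $\psi_d$ preserves the filtration. The image of $\psi$ in $T$ has constant term $s$ and logarithmic derivative $\eta-p\eta^\phi=\delta(L-L^\phi)$.
\end{proof}

Let $V$ be the irreducible representation whose lowest weight $\chi$ is the sum of the negative roots. Choose a basis $v=v_0,v_1,\dots$ of weight vectors for a Chevalley lattice in $V$, in order of non-decreasing height. The stabilizer of $v$ in $U_K$ is trivial, and orbits of unipotent groups are closed. Hence
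\begin{equation}\label{E:imm}
\text{each $\xi_\beta$ is a polynomial over $K$ in the coordinates of $uv$.}
\end{equation}

\begin{lemma}\label{L:c}
We have $|c|\leq1$.
\end{lemma}

\begin{proof}
The series $y=\chi(W)uv$ converges near $0$, by Lemma~\ref{L:int} and \eqref{E:wd}. By Lemma~\ref{L:tri} it satisfies $\varphi y^\phi=\chi(s)y$. So convergence for $|x|<\varrho\leq1$ implies convergence for $|x|<\varrho^{1/p}$, and $y$ converges for $|x|<1$.

Suppose $|c|>1$, and use the variable $x'=cx$. Then $y$ converges for $|x'|<|c|$. Its $v$-coordinate $\chi(W)$ lies in $1+\pi^hx'\cO[[x']]$ by \eqref{E:wd}, so it is invertible on a disk of some radius greater than $1$. On that disk $uv$ converges, and by \eqref{E:imm} so does $\xi_\theta$. But by Lemma~\ref{L:unit}, for $d=p^m$ the coefficient of $(x')^d$ in $\xi_\theta$ has absolute value $|\pi|^hd^{1-h}$. This is a contradiction.
\end{proof}

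Let $\mathcal S$ be the set of series $\sum Y_dx^d$ with $Y_d\in\pi^{h\sigma(d)}\cO$ for all $d$. It is a ring, because $\sigma(d+d')\leq\sigma(d)+\sigma(d')$. Since $|c|\leq1$, Lemma~\ref{L:int} and \eqref{E:wd} show that $\mathcal S$ contains every $\xi_\beta$ and every character of $W$. We write $\|\cdot\|$ for the supremum of the absolute values of the coefficients.

\begin{lemma}\label{L:sparse}
Let $Y\in\mathcal S$. Suppose that for every $j$ there are $f,g\in\cO\langle x\rangle$ with $\|g\|=1$ and $gY\equiv f\pmod{p^j}$. Then $Y\in\cO\langle x\rangle$.
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer of $K$. Assume inductively that $Y=Y_0+\varpi^jY'$, with $Y_0\in\cO[x]$ and $Y'\in\cO[[x]]$. Choose $f,g$ with $gY\equiv f\pmod{\varpi^{j+1}}$. Modulo $\varpi$, both $g$ and $gY'$ are polynomials, and $g\neq0$. So from some point on, each coefficient of $Y'$ modulo $\varpi$ is a fixed linear combination of a bounded number of the preceding ones.

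These coefficients vanish whenever $\sigma(d)$ is large enough. The $p^k$ consecutive integers beginning with $p^k(p^k-1)$ all have digit sum at least $k(p-1)$. Taking $k$ large, the recurrence shows that all later coefficients vanish. Thus $Y$ is a polynomial modulo $\varpi^{j+1}$.
\end{proof}

\begin{lemma}\label{L:cont}
We have $u\in U(K\langle x\rangle)$.
\end{lemma}

\begin{proof}
Identify group elements with their matrices on $V$. Then $u$ and $u^{-1}$ have entries in $\mathcal S$, so they are isometries. The matrix $\Psi=\chi(s)^{-1}\psi$ has entries of finite norm. By Lemma~\ref{L:tri} it is upper triangular, its first diagonal entry is a unit of $\cO[[x]]$, and its other diagonal entries lie in $p\,\cO[[x]]$.

Put $\Psi_k=\Psi\Psi^\phi\cdots\Psi^{\phi^{k-1}}$. Each entry of $\Psi_k$ is a sum of products with at most $\dim V$ off-diagonal factors. Hence every row of $\Psi_k$ except the first tends to $0$ as $k\to\infty$, while $\|\Psi_k\|\geq1$. The matrix
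\[ u\,\Psi_k\,(u^{\phi^k})^{-1}=\chi(s)^{-k}\varphi\varphi^\phi\cdots\varphi^{\phi^{k-1}} \]
has entries in $K\langle x\rangle$ and norm at least $1$. Choose a column $f_k$ of it with $\|f_k\|\geq1$.

All coordinates of $u^{-1}f_k$ except the first tend to $0$. So $f_k$ differs from a multiple of $uv$ by a vector tending to $0$. The first coordinate of $uv$ is $1$. Thus, if $g_k\in K\langle x\rangle$ is the first coordinate of $f_k$, then
\[ \|f_k-g_k\,uv\|\to0,\qquad\|g_k\|=\|f_k\|\geq1\ \text{ for large }k. \]
After dividing by a scalar of absolute value $\|g_k\|$, we may apply Lemma~\ref{L:sparse} to each coordinate of $uv$. The result follows from \eqref{E:imm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemmas~\ref{L:tri} and~\ref{L:cont}, $\psi\in B^-(K\langle x\rangle)$. Every character of $W/W^\phi$ therefore lies in
\[ K\langle x\rangle\cap(1+\pi^hx\cO[[x]])=1+\pi^hx\cO\langle x\rangle. \]
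Taking logarithms, we see that the coefficients of $L-L^\phi$ tend to $0$. Write $L=\sum L_dx^d$, so that
\[ L_d=\frac{c^d\pi^{hd}}{(d!)^h}\,b_d\in\pi^{h\sigma(d)}Q^\vee\otimes\cO. \]
For $k$ prime to $p$, the sum of the coefficients of $x^k,x^{kp},x^{kp^2},\dots$ in $L-L^\phi$ telescopes to
\[ M_k=\lim_{j\to\infty}L_{kp^j}. \]
So these limits exist, tend to $0$ with $k$, and lie in $\pi^{h\sigma(k)}Q^\vee\otimes\cO$. They vanish if $|c|<1$.

Since $\hat\lambda^q=\hat\lambda$, we have
\[ u(\hat\lambda)^{-1}\varphi_{\bar\lambda}\,u(\hat\lambda)=\psi(\hat\lambda)\psi(\hat\lambda^p)\cdots\psi(\hat\lambda^{q/p})\in B^-. \]
The image of this element in $T$ is $s^a\exp\big(\sum_{j=0}^{a-1}(L-L^\phi)(\hat\lambda^{p^j})\big)$. Because $\Tr(\hat\lambda^{pd})=\Tr(\hat\lambda^d)$, this equals $s^a\tau_{\bar\lambda}$. No root takes a unit value on $s^a\tau_{\bar\lambda}$. So this element is regular, and every element of $B^-$ with this image is conjugate to it.

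Finally let $|c|=1$. Choose $d=p^m$ so large that $M_1\equiv L_d\pmod{p^2\pi^h}$. As $L_d$ is a unit times $\pi^hb_d$, the congruence \eqref{E:M1} follows from Lemmas~\ref{L:prop} and~\ref{L:unit}.
\end{proof}

\section{Exact Moduli}

It remains to find how divisible $H$ is. Let $\Delta$ be the greatest common divisor of the integers $\alpha(H)$, as $\alpha$ runs over the roots.

\begin{lemma}\label{L:H}
In types $A$ and $C$, $\Delta$ is the prime dividing $h$ if $h$ is a prime power, and is $1$ otherwise. In types $B$, $D$, $G_2$ and $E_7$ it is $2$. In types $F_4$ and $E_6$ it is $3$. In type $E_8$ it is $30$.
\end{lemma}

\begin{proof}
The Lie algebras of types $C_r$, $B_r$, $G_2$, $F_4$ are the fixed algebras of pinned automorphisms of $A_{2r-1}$, $D_{r+1}$, $D_4$, $E_6$. In each case $h$, $N$ and $\pm E$ are the same for both algebras, and the roots restrict onto the roots. So we may assume the type is simply laced.

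In type $A$, \eqref{E:HA} shows that the simple roots take the values $\pm\binom hi$, $0<i<h$, on $H$. Their greatest common divisor is as stated.

In type $D_r$, identify the Lie algebra with the exterior square of the standard representation. Let $v$ be a highest weight vector of a standard basis. Then $E=\pm v\wedge Nv$ and
\[ H=\pm\sum_j\binom{h-1}jN^jv\wedge N^{h-j}v. \]
For $0\leq j\leq r-2$, the vector $N^jv$ is $\pm1$ times a basis vector and $N^{h-j}v$ is $\pm2$ times the opposite one. In the usual coordinates, $H$ therefore has the entries $\pm2\big(\binom{h-1}j-\binom{h-1}{j-1}\big)$ for $0\leq j\leq r-2$, and last entry $0$. Hence $\Delta=2$.

In type $E$, let $c_i$ be the number of chains of roots from $\theta$ down to $\alpha_i$ in which each step subtracts a simple root. These chains give the reduced words for the shortest Weyl group element carrying $\theta$ to $\alpha_i$. Along a chain, each $\ad e_{-\alpha_j}$ acts as the standard lift of the corresponding reflection, and these lifts satisfy the braid relations. So all chains ending at $\alpha_i$ contribute the same sign, and $H=\sum\pm c_i\alpha_i^\vee$. Counting down the root poset gives, in Bourbaki's numbering,
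\begin{align*}
E_6&:\ 12,\ 42,\ 75,\ 168,\ 75,\ 12;\\
E_7&:\ 286,\ 1176,\ 2002,\ 4992,\ 2750,\ 728,\ 78;\\
E_8&:\ 233220,\ 1046520,\ 1739010,\ 4601610,\\
&\quad\ 2838660,\ 946680,\ 170430,\ 13110.
\end{align*}
The greatest common divisors are $3$, $2$ and $30$, and they divide $\Delta$. The indices of connection are $3$, $2$ and $1$, so $\Delta$ divides $9$, $4$ and $30$ respectively. It also divides $\theta(H)$, which is $\pm42$ for $E_6$ and $\pm286$ for $E_7$. This gives the stated values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
Suppose $H\in pX_*$. Then $p$ divides $\Delta$. By Lemma~\ref{L:H} we have $p\leq h$ and $H\notin p^2X_*$, and we are not in the exceptional case of \eqref{E:M1}. So whether or not $H\in pX_*$, the congruence \eqref{E:M1} shows that $M_1$ is divisible by $\pi^e$ but not by $\pi^{e+1}$ in $X_*\otimes\cO$, and we have $e<2h$.

All the other $M_k$ are divisible by $\pi^{2h}$. The first two assertions now follow from \eqref{E:tau}. If $G$ is adjoint, then $H\in pX_*$ exactly when $p$ divides $\Delta$, which gives the list.
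\end{proof}

\begin{proof}[Proof of Theorem \ref{T:HNY}]
Take $\varphi$ as in (XZ). Since $G$ is adjoint, $s=\rho^\vee(p)$. By Theorem~\ref{T:main}, the Frobenius of $\Kl_G$ has semisimple part conjugate to the regular element $\rho^\vee(q)\tau_{\bar\lambda}$, so it is itself conjugate to that element. If $|c|<1$, then $\tau_{\bar\lambda}=1$, and both $1$ and $q$ would be eigenvalues in the adjoint representation. This contradicts purity. Hence $|c|=1$, and Theorem~\ref{T:sharp} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Kl}]
Apply (XZ) to $\GL_{n+1}$, and multiply $\varphi$ by a constant so that $\varphi_{\bar\lambda}$ has the eigenvalues $\omega_i$. As above, purity gives $|c|=1$. We have $s=\zeta\,{\rm diag}(p^n,\dots,p,1)$ for some $\zeta\in K^*$. Since $\det\tau_{\bar\lambda}=1$ and $\prod\omega_i=q^{n(n+1)/2}$, the number $\zeta$ is a root of unity. Thus $\omega_i=\zeta^aq^i\epsilon_{h-i}(\tau_{\bar\lambda})$. By \eqref{E:HA}, \eqref{E:tau} and \eqref{E:M1},
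\begin{equation}\label{E:last}
\frac{\omega_i}{q^i}\equiv\zeta^a\Big(1+\kappa(-1)^i\binom ni\Tr(\hat\lambda)\pi^h\Big)\pmod{\pi^{h+1}}.
\end{equation}

To find $\zeta$ and $\kappa$, let $g_k=\sum_{y\in\F_q^*}\hat y^{-k}\Theta(\Tr y)$. Then
\[ \sum_{i=0}^n\omega_i=(-1)^n\Kl_{n+1}(\bar\lambda)=\frac1{1-q}\sum_{k=0}^{q-2}(-g_k)^h\hat\lambda^k. \]
Here $-g_0=1$. By Stickelberger's theorem, $\pi^{\sigma(k)}$ divides $g_k$, and $-g_k\equiv\pi\pmod{\pi^2}$ when $k$ is a power of $p$. So for all large $a$ we have $\omega_0\equiv1+\Tr(\hat\lambda)\pi^h\pmod{\pi^{h+1}}$.

Comparing with \eqref{E:last} gives $\zeta^a\equiv1\pmod{\pi^2}$ for all large $a$, and so $\zeta\equiv1\pmod{\pi^2}$. A root of unity with this property equals $1$. Taking $\Tr(\bar\lambda)\neq0$ then gives $\kappa\equiv1\pmod\pi$. Now \eqref{E:last} is the required congruence, for every $a$.
\end{proof}

Theorem~\ref{T:sharp} gives the exact modulus for all the eigenvalues taken together. One may also ask for the largest $e_i$ such that $\omega_i/q^i\equiv1\pmod{\pi^{e_i}}$ for one fixed $i$ and all $q$ and $\bar\lambda$. By \eqref{E:tau} and \eqref{E:M1},
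\begin{equation}\label{E:ei}
e_i=n+1+(p-1)\ord_p\binom ni
\end{equation}
whenever $p\nmid\binom ni$. The same holds when $\ord_p\binom ni=1$, provided $p$ or $n$ is odd. We have not determined $e_i$ in the remaining cases, and the following example shows that \eqref{E:ei} is false in general.

Let $\chi=\epsilon_{h-1}+\epsilon_h$ and $S_j=1+\frac12+\cdots+\frac1j$, with $S_0=0$. Then $\chi(W)$ is the Wronskian of the two solutions $\sum t^j/(j!)^h$ and $\sum(\log t-hS_j)t^j/(j!)^h$ of $\delta^hy=ty$. Hence
\[ w_d=\sum_{j=0}^d\binom dj^h\big(1+h(d-2j)S_j\big). \]
For $d=p^m$ the terms with $0<j<d$ are divisible by $p^h$. So \eqref{E:wd} gives $\epsilon_{h-1}(b_d)\equiv1-hdS_d\pmod{p^{h-1}}$.

Take $p=5$ and $n=5^4$. For $m\geq1$ we have $dS_d\equiv1+5S_4=1+5^3/12\pmod{5^4}$, so $\ord_5\epsilon_{h-1}(b_d)=3$. It follows that $e_1=n+13$, whereas \eqref{E:ei} would give $n+17$.

\end{document}
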